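\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Weak homogeneity and polynomial growth]{Weakly homogeneous Cowen--Douglas operators and polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

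\begin{abstract}
An operator $T$ is weakly homogeneous if it is similar to all of its M\"obius transforms. It has the Douglas property if $B(T)$ is similar to $\bigoplus_1^mT$ for every Blaschke product $B$ of finite order $m$. Hou and Jiang proved that the shift on a weighted Hardy space of polynomial growth has both properties. We prove converse theorems for Cowen--Douglas operators, with no rotation invariance assumed. $(1)$ In rank one, each of the two properties holds exactly when $T^*$ is similar to the shift on a weighted Hardy space of polynomial growth. $(2)$ For polynomially bounded operators of any finite rank, each property holds exactly when $T^*$ is similar to a shift with a decreasing, slowly oscillating matrix weight. In particular, such operators are similar to contractions. $(3)$ In every rank, and with no further hypothesis, the eigenvector bundle of a weakly homogeneous operator is boundedly equivalent to a radial one. $(4)$ We give complete similarity invariants for the operators in $(1)$ and $(2)$.
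\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Hol(\D,\C^n)$ be the space of analytic maps from the unit disk to $\C^n$, with the topology of locally uniform convergence, and let $G=\mathrm{Aut}(\D)$. We write
\[
\varphi_a(z)=\frac{a-z}{1-\overline az},\qquad \rho_\theta(z)=e^{i\theta}z,\qquad C_gf=f\circ g .
\]
The symbol $M_f$ denotes multiplication by $f$, and $\sim$ denotes similarity. A \emph{weight of rank $n$} is a sequence $\beta=\{\beta_k\}_{k\ge0}$ of positive definite $n\times n$ matrices. It defines the weighted Hardy space
\[
H^2_\beta=\Big\{f=\sum_{k\ge0}\widehat f(k)z^k;\ \|f\|_\beta^2=\sum_{k\ge0}\|\beta_k\widehat f(k)\|^2<\infty\Big\}.
\]

\begin{definition}
A weight $\beta$ is \emph{decreasing} if $\beta_{k+1}^2\le\beta_k^2$ for all $k$. It is \emph{slowly oscillating} if
\[
\sup\Big\{\|\beta_j\beta_k^{-1}\|;\ \tfrac12\le\tfrac{j+1}{k+1}\le2\Big\}<\infty .
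\]
For $n=1$, following \cite{HJ}, the space $H^2_\beta$ is of \emph{polynomial growth} if
\[
\sup_k\,(k+1)\,|\beta_k/\beta_{k-1}-1|<\infty .
\]
\end{definition}

Polynomial growth implies slow oscillation. Conversely, a slowly oscillating scalar weight is comparable to one of polynomial growth: interpolate $\log\beta_k$ linearly in $\log(k+1)$ between the indices $2^j-1$. So the two conditions describe the same spaces, up to equivalent norms.

Recall from \cite{CD} that $T\in\mathbf B_n(\D)$ if, for all $w\in\D$, the operator $T-w$ is onto and has an $n$-dimensional kernel, and these kernels span a dense subspace. The kernels form the Hermitian holomorphic bundle $E_T$.

\begin{definition}
Let $\sigma(T)\subseteq\overline\D$. The operator $T$ is \emph{weakly homogeneous} \cite{CM} if $g(T)\sim T$ for all $g\in G$. It has the \emph{Douglas property} \cite{JY} if $B(T)\sim\bigoplus_1^mT$ for every $m\geq 1$ and every Blaschke product $B$ of order $m$.
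\end{definition}

Both notions are preserved by similarity and by taking adjoints, and the second implies the first.

Hou and Jiang \cite{HJ} modelled their notion of polynomial growth on Gromov's theorem \cite{Gro}, and showed that it is sufficient for both properties. The hard half of Gromov's theorem recovers an algebraic structure from a coarse hypothesis. We look for the corresponding half in operator theory, and consider three problems.

($\mathbf I$). If similarity is replaced by unitary equivalence, one obtains the homogeneous operators. These were classified in $\mathbf B_1(\D)$ by Misra \cite{Mi} and in $\mathbf B_n(\D)$ by Kor\'anyi and Misra \cite{KM}. The weakly homogeneous class is larger: Ghara \cite{Gh} found members that are not similar to any homogeneous operator, answering a question of Bagchi and Misra \cite{BM}. The following problem is recorded as open in \cite{JY}.

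\begin{question}\label{Q1}
Which Cowen--Douglas operators are weakly homogeneous?
\end{question}

The results we know of start from a space of a special form. Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LLQR} determined the scalar spaces $H^2_\beta$ on which every $C_g$ is bounded. Unitarily invariant spaces are studied in \cite{HT}, prescribed factors $(g')^\alpha$ in \cite{AM}, and certain harmonically weighted Dirichlet spaces in \cite{GhP}.

($\mathbf{II}$). Douglas \cite{D07} asked whether the Bergman shift has the property that now bears his name. It does \cite{JL}, and so do the shifts on many other spaces \cite{JZ,GP,HJ}. In higher rank, Yang and Ji \cite{YJ} found counterexamples, while Ji and Yao \cite{JY} constructed strongly irreducible examples and raised the general question.

\begin{question}\label{Q2}
Which Cowen--Douglas operators have the Douglas property?
\end{question}

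($\mathbf{III}$). Once these operators are found, one wants to classify them up to similarity.

The difficulty is the same in all three problems. A similarity between $T$ and $g(T)$ is determined only up to an invertible element of the commutant. Hence the similarities need not form a representation, even of the rotation group. In the unitary theory the ambiguity lies in a compact group, whereas here it lies in the whole group of invertible multipliers. Most of the paper is spent on removing it.

\section{Summary of main results}

Our first theorem answers Questions \ref{Q1} and \ref{Q2} in rank one. It shows that the class introduced in \cite{HJ} is exactly the class for which Douglas's question has a positive answer.

\begin{theorem}\label{One}
For $T\in\mathbf B_1(\D)$ the following are equivalent.
\begin{enumerate}
\item $T$ is weakly homogeneous.
\item $T$ has the Douglas property.
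\item $T^*$ is similar to $M_z$ on a weighted Hardy space of polynomial growth.
\end{enumerate}
\end{theorem}

The implication $(3)\Rightarrow(2)$ is due to Hou and Jiang. The new implication $(1)\Rightarrow(3)$ follows from a statement about function spaces. It assumes nothing about rotation invariance, density of polynomials, or the index of $M_z$.

\begin{theorem}\label{Space}
Let $H\ne0$ be a Hilbert space of analytic functions on $\D$ with continuous point evaluations and $zH\subseteq H$. Suppose that for every $g\in G$ there is a zero-free analytic function $J$ such that $f\mapsto J\cdot(f\circ g)$ maps $H$ onto itself. Then $H=F\cdot H^2_\beta$, with equivalent norms, where $F$ is analytic and zero-free and $H^2_\beta$ is of polynomial growth.
\end{theorem}

In higher rank we answer both questions for polynomially bounded operators, and so for all contractions.

\begin{theorem}\label{High}
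For a polynomially bounded $T\in\mathbf B_n(\D)$ the following are equivalent.
\begin{enumerate}
\item $T$ is weakly homogeneous.
\item $T$ has the Douglas property.
\item $T^*$ is similar to $M_z$ on $H^2_\beta$ for a decreasing, slowly oscillating weight $\beta$ of rank $n$.
\end{enumerate}
In that case $T$ is similar to a contraction. Every weight as in $(3)$ occurs.
\end{theorem}

For $n\ge2$ the boundedness hypothesis cannot be omitted (Example \ref{Jet}). Without it we do not classify the operators, but we do determine the form of their bundles. For positive matrices, $A\asymp B$ means $C^{-1}A\le B\le CA$ with $C$ independent of the variables.

\begin{theorem}\label{Bundle}
Let $T\in\mathbf B_n(\D)$ be weakly homogeneous. There are a decreasing, slowly oscillating weight $\beta$ of rank $n$ and a global holomorphic frame of $E_T$ whose Gram matrix $h$ satisfies
\[
h(w)\asymp(1-|w|^2)^2\sum_{k\ge0}|w|^{2k}\beta_k^{-2},\qquad w\in\D .
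\]
\end{theorem}

Finally, for $T\in\mathbf B_1(\D)$ choose a unit vector $e\in\ker T$ and put
\[
b_k(T)=\min\{\|x\|;\ T^kx=e\}.
\]

\begin{theorem}\label{Class}\
\begin{enumerate}
\item Weakly homogeneous operators $S,T\in\mathbf B_1(\D)$ are similar if and only if $b_k(S)\asymp b_k(T)$. Their similarity classes correspond bijectively to the real Lipschitz functions on $[0,\infty)$ modulo bounded functions. Such a $T$ is similar to a homogeneous operator if and only if $b_k(T)\asymp(k+1)^s$ for some $s>-1/2$.
\item Two operators as in Theorem \ref{High}, with weights $\beta$ and $\gamma$, are similar if and only if $X^*\gamma_k^2X\asymp\beta_k^2$ for some $X\in GL_n(\C)$.
\end{enumerate}
\end{theorem}

Section 3 contains the preliminaries. Theorems \ref{One} and \ref{Space} are proved in Section 4, Theorems \ref{High} and \ref{Bundle} in Section 5, and Theorem \ref{Class} in Section 6.

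\section{Quasi-invariant spaces and slowly oscillating weights}

Let $|g|$ be the hyperbolic distance from $0$ to $g(0)$, and let $G_R=\{g;\ |g|\le R\}$. We write $hg=h\circ g$. The Haar measure $dg$ is invariant under translation on both sides and under inversion; we normalize it so that $G_1$ has measure one. Integrals over the circle are normalized as well.

An \emph{analytic Hilbert space of rank $n$} is a Hilbert space $H\subseteq\Hol(\D,\C^n)$ with $zH\subseteq H$ whose evaluations $\ev_w:H\to\C^n$ are continuous and onto. Put $K(w)=\ev_w\ev_w^*$. Let $\cM(H)$ be the algebra of $n\times n$ matrix multipliers, with the operator norm. The eigenvalues of $a(w)$ have modulus at most $\|a\|$ for $a\in\cM(H)$.

We set $\|f\|=\infty$ for $f\notin H$, and likewise for multipliers. Closed balls of $H$ and of $\cM(H)$ are convex and compact for locally uniform convergence. Hence both norms are lower semicontinuous, and $\|\int f_t\,dt\|\le\int\|f_t\|\,dt$ for Borel families. We use these facts without comment.

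A \emph{change of frame} replaces $H$ by $F^{-1}H$, with the transported norm, where $F:\D\to GL_n(\C)$ is analytic.

\begin{definition}
An \emph{implementer} of $g\in G$ is an invertible operator on $H$ of the form $f\mapsto J\cdot(f\circ g)$, with $J:\D\to GL_n(\C)$ analytic. The space $H$ is \emph{quasi-invariant} if every $g\in G$ has an implementer.
\end{definition}

If $T\in\mathbf B_n(\D)$, then $T^*$ is unitarily equivalent to $M_z$ on an analytic Hilbert space with $(z-w)H=\ker\ev_w$ for all $w$ \cite{CD}. Suppose that $\sigma(T)\subseteq\overline{\D}$ and that $XM_z=M_gX$ with $X$ invertible. Then $X$ maps $\ker\ev_{g(w)}$ onto $\ker\ev_w$, so $X$ is an implementer. Thus \emph{the model space of a weakly homogeneous operator is quasi-invariant}; see also \cite{Gh}.

\begin{lemma}\label{Baire}
If $H$ is quasi-invariant, one can choose implementers $W_g=J_gC_g$ such that $g\mapsto J_g$ is Borel and $\|W_g^{\pm1}\|\le C^{1+|g|}$. For $g\in G_R$ and $w\in\D$,
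\begin{equation}\label{ker}
J_g(w)K(g(w))J_g(w)^*\asymp K(w),
\end{equation}
with constants depending on $R$.
\end{lemma}

\begin{proof}
Let $Z_C$ be the set of pairs $(g,J)$ for which $W=JC_g$ is an implementer with $\|W^{\pm1}\|\le C$. On $Z_C$ the identity $\ev_wW=J(w)\ev_{g(w)}$ gives \eqref{ker} with constant $C^2$. By Montel's theorem and lower semicontinuity, the part of $Z_C$ lying over a compact subset of $G$ is compact.

The projections of the sets $Z_C$, $C\in\mathbb N$, are therefore closed, and they cover $G$. By Baire's theorem one of them has interior, and finitely many of its translates cover $G_1$. Since implementers can be composed, $G_1$ lies under a single $Z_C$. Then $G_R=(G_1)^R$ lies under $Z_{C^R}$ for every integer $R\geq1$. Finally, a continuous surjection between compact metric spaces has a Borel section.
\end{proof}

We fix such a choice. The operator $W_gW_hW_{hg}^{-1}$ is multiplication by
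\begin{equation}\label{defect}
J_g\,(J_h\circ g)\,J_{hg}^{-1}.
\end{equation}
Conjugation by $W_g$ acts on $\cM(H)$ by $\alpha_g(a)=J_g(a\circ g)J_g^{-1}$. In particular, for scalar multipliers $c$,
\begin{equation}\label{comp}
\|c\circ g\|\le C^{1+|g|}\|c\|.
\end{equation}
Averaging over rotations gives $\|\widehat c(k)z^k\|\le C\|c\|$. Take $c=\varphi_r$ with $r=1-1/(k+1)$. Then $\widehat c(k)=-(1-r^2)r^{k-1}$, and $\|c\|\le C(1-r)^{-N}$ by \eqref{comp}. Hence, for some $p$,
\begin{equation}\label{poly}
\|M_z^k\|\le Ck^p,\qquad k\ge1 .
\end{equation}

\begin{lemma}\label{Double}
Let $u$ be continuous, radial and subharmonic on $\D$. Suppose that $u\circ\varphi_{1/2}-u$ is the sum of a harmonic function and a bounded function. Then $u(\sqrt r)-u(r)$ is bounded for $1/2\le r<1$.
\end{lemma}

\begin{proof}
Averaging over $|w|=r$ gives $\int u(\varphi_{1/2}(re^{i\theta}))\,d\theta\le u(r)+C$. We have $|\varphi_{1/2}(re^{i\theta})|=|\varphi_r(e^{i\theta}/2)|$. So the mean of $u\circ\varphi_r$ on $|z|=1/2$ exceeds its value at $0$ by at most $C$.

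By Jensen's formula, the Riesz measure $\mu$ of $u$ gives bounded mass to the disks $\varphi_r(\{|z|<1/4\})$, and hence to their rotates. The disk $\{|z|\le t\}$ is covered by $O(1/(1-t))$ of these. Therefore
\[
u(\sqrt r)-u(r)=\int_r^{\sqrt r}\mu(\{|z|\le t\})\,\frac{dt}t\le C.\qedhere
\]
\end{proof}

We turn to weights. If $\beta$ is slowly oscillating, the powers of $M_z$ and of the backward shift grow at most polynomially on $H^2_\beta$. Hence $M_z^*\in\mathbf B_n(\D)$ and $\sigma(M_z)=\overline\D$. The scalar case of the next lemma is \cite[Theorems 2.1 and 2.3]{HJ}.

\begin{lemma}\label{Suff}
Let $\beta$ be a slowly oscillating weight of rank $n$. Then $M_z$ has the Douglas property on $H^2_\beta$, and every $C_g$ is bounded on $H^2_\beta$.
\end{lemma}

\begin{proof}
Let $B$ have order $m$, and let $e_1,\dots,e_m$ be an orthonormal basis of $H^2\ominus BH^2$. The $e_j$ are rational. The map $U(f_1,\dots,f_m)=\sum_je_j\cdot(f_j\circ B)$ is unitary from $L^2(\T)^m$ onto $L^2(\T)$ and carries $(H^2)^m$ onto $H^2$. Its inverse is
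\[
(U^*f)_j(\zeta)=\sum_{B(\xi)=\zeta}\overline{e_j(\xi)}f(\xi)/|B'(\xi)| .
\]
Since $B$ is a smooth covering of $\T$, both maps are bounded on the Sobolev spaces of every positive integer order $s$. By duality they are also bounded for order $-s$.

Let $\Delta_j$ be the projection onto the degrees $2^j\le k+1<2^{j+1}$. For $X=U^{\pm1}$ we obtain $\|\Delta_iX\Delta_j\|\le C_s2^{-s|i-j|}$ in the Hardy norm. The operator $X\otimes I_n$ commutes with constant matrices. So slow oscillation gives an $L$ with
\[
\|\Delta_i(X\otimes I_n)\Delta_jf\|_\beta\le C_s(L2^{-s})^{|i-j|}\|\Delta_jf\|_\beta .
\]
For large $s$, Schur's test shows that $U\otimes I_n$ is an isomorphism of $(H^2_\beta)^m$ onto $H^2_\beta$. It intertwines $\bigoplus_1^mM_z$ and $M_B$. If $m=1$, then $e_1$ is an invertible multiplier, so $C_B$ is bounded.
\end{proof}

We need the following converse in the scalar case.

\begin{theorem}[\cite{LLQR}]\label{LL}
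Let $\beta$ be a scalar weight with $H^2_\beta\subseteq\Hol(\D)$. If $C_g$ is bounded on $H^2_\beta$ for every $g\in G$, then $\beta$ is slowly oscillating.
\end{theorem}

The next lemma controls geometric means. It is essential that the constant does not depend on the number of factors.

\begin{lemma}\label{Mean}
Let $\beta$ be a slowly oscillating scalar weight and let $L\ge1$. Let $c_1,\dots,c_m$ be analytic with $L^{-1}\le|c_i|\le L$, and put $u=\exp\sum t_i\log c_i$, where $t_i\ge0$ and $\sum t_i=1$. There is $C=C(\beta,L)$ such that:
\begin{enumerate}
\item $\|u\|_\beta\le C\max_i\|c_i\|_\beta$;
\item if all $c_i^{\pm1}$ have multiplier norm at most $L$ on $H^2_\beta$, then $u$ has multiplier norm at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\partial=\partial/\partial\theta$ and $r_j=\exp(-2^{-j})$. For a sufficiently large integer $N$, slow oscillation gives $\sum_{j\ge0}\beta_{2^j}^2(k/2^j)^{2N}r_j^{2k}\asymp\beta_k^2$ for $k\ge1$. Hence
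\begin{equation}\label{LP}
\|f\|_\beta^2\asymp|f(0)|^2+\sum_{j\ge0}\beta_{2^j}^2\,2^{-2jN}\|\partial^Nf(r_je^{i\theta})\|_{L^2}^2 .
\end{equation}
The chain rule, Young's inequality and convexity give the pointwise bound
\[
|\partial^Nu|\le C\sum_{a=1}^N|\partial^a\log u|^{N/a}\le C\sum_it_i\sum_{a=1}^N|\partial^ac_i|^{N/a}.
\]
On each circle, the Gagliardo--Nirenberg inequality \cite{Nir} states that
\[
\big\|\,|\partial^ac|^{N/a}\big\|_{L^2}\le C\|c\|_\infty^{N/a-1}\|\partial^Nc\|_{L^2},\qquad 1\le a\le N.
\]
Thus $\|\partial^Nu\|_{L^2}^2\le C\sum t_i\|\partial^Nc_i\|_{L^2}^2$ on each circle, and \eqref{LP} gives (1).

(2) Multiplying a weight by a decreasing sequence $\lambda$ does not increase multiplier norms; this principle goes back to Kacnelson and Cowen \cite{C90}. Indeed, if $P_k$ denotes truncation at degree $k$, then $P_k(cf)=P_k(cP_kf)$ and
\[
\|f\|^2_{\lambda\beta}=\sum_k(\lambda_k^2-\lambda_{k+1}^2)\|P_kf\|_\beta^2+(\lim\lambda_k^2)\|f\|_\beta^2 .
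\]
We may assume polynomial growth, so that $\beta_k/(k+1)^N$ is decreasing for some $N$. For a decreasing weight, comparison with $H^2$ shows that the multiplier norm of $u$ is at most $\|u\|_\infty$.

It remains to pass from $\gamma_k=\beta_k/(k+1)$ to $\beta_k$, and to repeat this $N$ times. We have $\|f\|_\beta=\|(zf)'\|_\gamma$ and
\[
(zuf)'=\sum_it_i\,\frac u{c_i}\,(zc_if)' .
\]
The functions $u$ and $1/c_i$ are uniformly bounded multipliers of $H^2_\gamma$. Hence $\|uf\|_\beta\le C\max_i\|c_if\|_\beta\le CL\|f\|_\beta$.
\end{proof}

The scalar case of our last lemma is the familiar fact that a power bounded weighted shift is similar to a contraction \cite{Shi}.

\begin{lemma}\label{Mono}
Let $\{A_k\}$ be a finite or infinite sequence of positive definite $n\times n$ matrices with $A_k\le C_0A_l$ for $k\le l$. Then $A_k\asymp A_k'$ for an increasing sequence $\{A_k'\}$, with constants depending only on $n$ and $C_0$.
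\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being empty. Let $k_0$ be the first index, and let $k_{i+1}$ be the first $k>k_i$ with $A_k\ge2A_{k_i}$, if there is one.

Consider the stretch $k_i\le k<k_{i+1}$. There is $x\ne0$ with $\langle A_kx,x\rangle\le2C_0\langle A_{k_i}x,x\rangle$ on the whole stretch. To find it, use the last index of the stretch, or compactness if the stretch is infinite. Let $Y$ be the $A_{k_i}$-orthogonal complement of $x$. The projection onto $\C x$ along $Y$ has $A_k$-norm at most $\sqrt2C_0$. Hence $A_k\asymp A_{k_i}|_{\C x}\oplus A_k|_Y$ as quadratic forms.

By induction, $A_k\asymp A_k^{(i)}$ on the stretch, with $A_k^{(i)}$ increasing in $k$. Extend $A^{(i)}_k$ by zero before the stretch and by its last value after it. Then $A_k'=\sum_iA_k^{(i)}$ is increasing. It is comparable to $A_k$, because the earlier stretches are dominated by a geometric series.
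\end{proof}

\section{Weakly homogeneous operators of rank one}

Let $H$ be as in Theorem \ref{Space}. Its set of common zeros is $G$-invariant, hence empty. So $H$ is a quasi-invariant analytic Hilbert space of rank one. Put $\ell_g=\log(J_g/J_g(0))$, taking the branch that vanishes at $0$.

\subsection{Choice of the frame}

Let $\cL_N$ be the closed convex hull in $\Hol(\D)$ of the functions $\log(c/c(0))$, where $c$ is an invertible multiplier with $\|c\|\,\|c^{-1}\|\le N$. Note that then $\|(c/c(0))^{\pm1}\|\le N$. These sets do not depend on the frame. Working modulo constants, they have the following properties.
\begin{itemize}
\item $-\cL_N=\cL_N$ and $\cL_N+\cL_{N'}\subseteq\cL_{NN'}$.
\item $\cL_N\circ g\subseteq\cL_{N'}$ for $g\in G_R$, with $N'=N'(N,R)$, by \eqref{comp}.
\item Every multiplier $s$ with $\|s\|\le t$ lies in $\cL_{\exp 2t}$.
\end{itemize}
Also, $|\operatorname{Re}\ell|\le\log N$ for $\ell\in\cL_N$.

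For functions depending on group elements, we write $\ell\equiv\ell'$ if $\ell-\ell'$ lies in some $\cL_N$ modulo constants, with a single $N$ as long as the group elements stay in a compact set. Such relations may be added, and averaged over compact sets. By \eqref{defect},
\begin{equation}\label{coc}
\ell_{hg}\equiv\ell_g+\ell_h\circ g .
\end{equation}

\begin{proposition}\label{Frame}
After a change of frame, $\ell_g\equiv0$ for $g\in G$.
\end{proposition}

\begin{proof}
\emph{Rotations.} Put $\phi=\int\ell_{\rho_\tau}d\tau$. Take $g=\rho_\theta$ and $h=\rho_\tau$ in \eqref{coc} and average over $\tau$. This gives $\ell_{\rho_\theta}+\phi\circ\rho_\theta-\phi\equiv0$. Passing to $e^{-\phi}H$ adds $\phi\circ g-\phi$ to $\ell_g$. So we may assume that $\ell_{\rho_\theta}\equiv0$.

\emph{A bound for the coefficients.} The functions $\log|J_{\rho_\theta}|$ are now uniformly bounded. By \eqref{ker}, the subharmonic function $\log K$ is within a bounded distance of its circular mean $u$. By \eqref{ker} again, $u\circ g-u+2\log|J_g|$ is uniformly bounded for $g\in G_R$.

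Lemma \ref{Double} applies to $u$. Since $u$ is increasing and $1-|g(w)|\asymp1-|w|$, it shows that $u\circ g-u$ is uniformly bounded for $g\in G_R$. Hence so is $\operatorname{Re}\ell_g$, and so are the Taylor coefficients of $\ell_g$.

\emph{Smoothing.} Put $\lambda_g=\int\ell_{g\rho_\theta}\circ\rho_{-\theta}\,d\theta$. By \eqref{coc} we have $\lambda_g\equiv\ell_g$. Moreover $\lambda_{g\rho_\theta}=\lambda_g\circ\rho_\theta$ exactly.

Let $\eta$ be a smooth probability density on $G$, supported in $G_1$, with $\eta(h\rho_\theta)=\eta(h)$. The function $\int\lambda_h\eta(h)\,dh$ is rotation invariant and vanishes at $0$, so it is zero. Averaging \eqref{coc} against $\eta$ therefore gives
\[
\ell_g\equiv\sigma_g:=\int\lambda_{hg}\,\eta(h)\,dh=\int\lambda_h\,\eta(hg^{-1})\,dh .
\]
Replace $h$ by $h\rho_\theta$ in the last integral and average over $\theta$:
\[
\widehat{\sigma_g}(k)=\int_G\widehat{\lambda_h}(k)\Big(\int e^{ik\theta}\eta(h\rho_\theta g^{-1})\,d\theta\Big)dh .
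\]
For $g\in G_R$ only $h\in G_{R+1}$ contribute, and there the numbers $\widehat{\lambda_h}(k)$ are bounded. The inner integral is uniformly $O(k^{-m})$ for every $m$. By \eqref{poly}, the functions $\sigma_g$, $g\in G_R$, form a bounded set of multipliers. Hence $\sigma_g\equiv0$.
\end{proof}

From now on we work in this frame. Put $p_g=J_g\circ g^{-1}$, so that
\begin{equation}\label{pg}
W_gf=(p_gf)\circ g,\qquad f\circ g=W_g(f/p_g).
\end{equation}
For $g\in G_R$ the numbers $|p_g(0)|^{\pm1}$ are bounded, by \eqref{ker}. The functions $(p_g/p_g(0))^{\pm1}$ lie in $\exp\cL_N$ for a single $N$, so they are limits of geometric means of multipliers. We must show that they are multipliers. We first show this on average.

\subsection{Comparison with a weighted Hardy space}

\begin{lemma}\label{Avg}
Let $0\ne f\in\Hol(\D)$, and let $\omega\ge0$ be a Borel function with $\inf_{[0,1]}\omega>0$. Let $Y$ consist of the $u\in\Hol(\D)$ with
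\[
\|u\|_Y^2=\int_G\|(u\circ g)f\|^2\,\omega(|g|)\,dg<\infty .
\]
Then $Y$ is a Hilbert space, continuously contained in $\Hol(\D)$, on which rotations are unitary. If $Y$ contains the polynomials, it is a weighted Hardy space.
\end{lemma}

\begin{proof}
Rotations are isometric because $|\rho_\theta g|=|g|$. Given $r<1$, choose $w$ with $|w|>r$ and $f(w)\ne0$. We have $|u(g(w))f(w)|^2\le K(w)\|(u\circ g)f\|^2$. Replace $g$ by $\rho_\theta g$ and integrate over $\theta$ and over the $g\in G_1$ with $|g(w)|>r$. This gives $\int|u(re^{i\theta})|^2d\theta\le C_r\|u\|_Y^2$.

So the inclusion is continuous, and completeness follows from Fatou's lemma. The Fourier components of $u$ under the rotation group are its Taylor terms. This proves the last assertion.
\end{proof}

\begin{lemma}\label{Column}
For all $f\in H$ and all $N$,
\[
\sup_{\ell\in\cL_N}\int_{G_1}\|(e^\ell\circ h)f\|^2\,dh<\infty .
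\]
\end{lemma}

\begin{proof}
Assume $f\neq0$, and form $Y$ with $\omega(t)=e^{-At}$. The measure of $G_R$ grows exponentially. So for large $A$, \eqref{comp} gives $\|c\|_Y\le C\|c\|$ for every multiplier $c$. In particular $Y$ is a weighted Hardy space.

Invariance of Haar measure gives $\|u\circ h\|_Y^2\le e^{A|h|}\|u\|_Y^2$. By Theorem \ref{LL}, the weight of $Y$ is slowly oscillating. Lemma \ref{Mean}(1) and lower semicontinuity now bound $\|e^\ell\|_Y$ on $\cL_N$.
\end{proof}

Let $S_R$ be the space of Lemma \ref{Avg} with norm
\[
\|u\|_{S_R}^2=\int_{G_R}\|u\circ g\|^2dg .
\]
Then $S_{R+1}\subseteq S_R$, and $\|u\circ h\|_{S_R}\le\|u\|_{S_{R+1}}$ for $h\in G_1$. Define
\[
\Phi=\int_{G_1}\frac{p_g(0)}{p_g}\,dg,\qquad\Psi=\int_{G_1}\frac{p_g}{p_g(0)}\,dg .
\]
These are analytic functions with $\Phi(0)=\Psi(0)=1$. They may have zeros.

\begin{lemma}\label{Two}
We have $\Phi S_1\subseteq H$ and $\Psi H\subseteq S_2$.
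\end{lemma}

\begin{proof}
By \eqref{pg}, $\|u/p_g\|\le C\|u\circ g\|$ for $g\in G_1$. Integration gives the first inclusion.

Let $f\in H$, $g\in G_3$ and $h\in G_1$. By \eqref{pg},
\[
(W_hf)\circ g=W_g\big((W_hf)/p_g\big)=W_gW_h\Big(\big((1/p_g)\circ h^{-1}\big)f\Big).
\]
By Lemma \ref{Column}, $\int_{G_1}\|(W_hf)\circ g\|^2dh$ is bounded for $g\in G_3$. Integrating in $g$, we get $\int_{G_1}\|W_hf\|^2_{S_3}dh<\infty$. Since $p_hf=(W_hf)\circ h^{-1}$, it follows that $\int_{G_1}\|p_hf\|^2_{S_2}dh<\infty$. Hence $\Psi f\in S_2$.
\end{proof}

{\bf Proof of Theorem \ref{Space}.}
The two multiplications in Lemma \ref{Two} are bounded, by the closed graph theorem. So $q=\Phi\Psi$ multiplies $S_1$ into $S_2$. The functions $q\circ\rho_\theta$ do so with the same norm, and their average is $q(0)=1$. Hence $S_1=S_2$; call this space $S$. It is invariant under $C_h$ for $h\in G_1$, and so for all $h\in G$.

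By \eqref{comp}, $\cM(H)\subseteq\cM(S)$. The space $S$ contains $\Psi H$, and so a function that does not vanish at $0$. Averaging over rotations gives $1\in S$, so $S$ contains the polynomials. By Lemma \ref{Avg} and Theorem \ref{LL}, $S=H^2_\beta$ with $\beta$ slowly oscillating.

Conversely, let $c\in\cM(S)$. The functions $c\circ\rho_{-\theta}$ are bounded in $\cM(S)$, so the functions $\Phi\,(c\circ\rho_{-\theta})\,\Psi$ are bounded in $\cM(H)$. Composing with $\rho_\theta$ shows that the functions $(q\circ\rho_\theta)\,c$ are bounded in $\cM(H)$. Their average is $c$. Thus $\cM(H)=\cM(S)$, with equivalent norms.

Lemma \ref{Mean}(2) now shows that each set $\exp\cL_N$ is bounded in $\cM(H)$. So the functions $p_g^{\pm1}$, $g\in G_1$, are uniformly bounded multipliers of $H$. By \eqref{pg}, $\|f\circ g\|\asymp\|f\|$ for all $f\in\Hol(\D)$ and $g\in G_1$. Integrating over $G_1$ gives $H=S=H^2_\beta$. It remains to undo the change of frame and to replace $\beta$ by a comparable weight of polynomial growth. \qed

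\medskip
{\bf Proof of Theorem \ref{One}.}
Lemma \ref{Suff} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is the case of order one. If $(1)$ holds, the model space of $T$ is quasi-invariant, and Theorem \ref{Space} gives $(3)$. \qed

\section{Jordan decomposition and weakly homogeneous operators of higher rank}

In higher rank the multipliers do not commute, and geometric means are not available. We use the structure of the multiplier algebra instead. Our goal is the following statement.

\begin{proposition}\label{Main}
Let $H$ be a quasi-invariant analytic Hilbert space of rank $n$. Suppose that every scalar function in $H^\infty$ is a multiplier and that $zH=\ker\ev_0$. Then $H=F\cdot H^2_\beta$, where $F:\D\to GL_n(\C)$ is analytic and $\beta$ is decreasing and slowly oscillating.
\end{proposition}

Let $H$ satisfy these hypotheses. Put $\cA=\cM(H)$ and $\cA_w=\{a(w);\ a\in\cA\}$. Since $\cA_w=J_g(w)\cA_{g(w)}J_g(w)^{-1}$, the matrix algebras $\cA_w$ are all conjugate. The radical of $\cA_w$ is
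\[
\cR_w=\{x\in\cA_w;\ \tr(xy)=0\text{ for all }y\in\cA_w\}.
\]
Put
\[
\cR^{(j)}=\{a\in\cA;\ a(w)\in(\cR_w)^j\text{ for all }w\},\qquad\cR=\cR^{(1)}.
\]
These are ideals, invariant under every $\alpha_g$ and closed under bounded averages. Also $\cR^{(i)}\cR^{(j)}\subseteq\cR^{(i+j)}$ and $\cR^{(n)}=0$. Note that $\|\tr a\|_\infty\le n\|a\|$ and $\tr\alpha_g(a)=(\tr a)\circ g$.

We use one consequence of the Beurling--Lax--Halmos theorem. Let $P$ be a bounded analytic function whose values are idempotents of rank $r$ on a separable Hilbert space $\mathcal E$. Then
\begin{equation}\label{BLH}
P=\Theta V,\qquad V\Theta=I_r,
\end{equation}
with $\Theta$ and $V$ bounded and analytic. Indeed, $PH^2(\mathcal E)=\Theta H^2(\C^r)$ with $\Theta$ inner, and $M_\Theta^*M_P$ intertwines the shifts.

\subsection{Jordan decomposition}

\begin{lemma}\label{Levi}
As an algebra over $H^\infty$, the quotient $\cB=\cA/\cR$ is isomorphic to a finite direct sum of matrix algebras $M_d(H^\infty)$.
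\end{lemma}

\begin{proof}
\emph{Step 1: $\cB$ is a free module.} Let $N=\cA_0/\cR_0$ and $r=\dim N$. Choose $a_1,\dots,a_r\in\cA$ whose values at $0$ give a basis of $N$. Put $\Gamma=(\tr a_ia_j)$ and $\Delta=\det\Gamma$, and scale so that $\Delta(0)=1$. Put $b_i=\sum_j(\operatorname{adj}\Gamma)_{ij}a_j\in\cA$. For $x\in\cA$, Cramer's rule gives
\[
\Delta x=\sum_i\tr(xa_i)\,b_i\pmod\cR .
\]
Indeed, both sides have the same trace against any $y\in\cA$ at the points where $\Delta\ne0$, and hence everywhere. Write $a^\theta=\alpha_{\rho_\theta}(a)$. Applying $\alpha_{\rho_\theta}$ and averaging, we obtain
\begin{equation}\label{repro}
x=\int\sum_i\tr(xa_i^\theta)\,b_i^\theta\,d\theta\pmod\cR,\qquad x\in\cA.
\end{equation}

Let $\mathcal F$ be the module of bounded Borel functions $\xi(z,\theta)\in\C^r$ that are analytic in $z$. Define $\iota:\cA\to\mathcal F$ and $\pi:\mathcal F\to\cA$ by
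\[
\iota x=(\tr xa_i^\theta)_i,\qquad\pi\xi=\int\sum_i\xi_i(\cdot,\theta)\,b_i^\theta\,d\theta .
\]
Then $\iota\cR=0$, and $\pi\iota$ is the identity modulo $\cR$ by \eqref{repro}.

At each point $z$, the map $P=\iota\pi$ is an idempotent of rank $r$ on $L^2(\T,\C^r)$. It is an integral operator whose kernel $\tr(b_j^\tau a_i^\theta)(z)$ is uniformly bounded and analytic in $z$. Factor $P$ as in \eqref{BLH}. Since $\Theta=P\Theta$, the columns $\xi_j$ of $\Theta$ belong to $\mathcal F$.

Put $x_j=\pi\xi_j$. Then $\iota x_j=\xi_j$, and $x=\sum_j(V\iota x)_jx_j$ modulo $\cR$ for every $x\in\cA$. So $x_1,\dots,x_r$ is a basis of $\cB$ over $H^\infty$, and the coordinates of $x$ are bounded by $C\|x\|$.

\emph{Step 2: the discriminant is invertible.} Let $q^\theta$ be the coordinate matrix of $a_1^\theta,\dots,a_r^\theta$. Then
\[
\Delta\circ\rho_\theta=(\det q^\theta)^2\det(\tr x_ix_j).
\]
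Averaging over $\theta$ shows that $\det(\tr x_ix_j)$ is invertible in $H^\infty$.

Let $\mathbf t$ denote the trace of the regular representation. On the fibre $\cA_w/\cR_w$, the ratio of $\det(\mathbf t(x_ix_j))$ to $\det(\tr x_ix_j)$ is nonzero and independent of the basis. It is independent of $w$ because the $\cA_w$ are conjugate. Hence
\begin{equation}\label{disc}
(\mathbf t(x_ix_j))_{i,j}\in GL_r(H^\infty).
\end{equation}

\emph{Step 3: boundary values.} The structure constants of $\cB$ form a bounded analytic function $s(z)$. Each value $s(z)$ defines a product on $\C^r$ isomorphic to that of $N$. By \eqref{disc}, every point in the closure of $s(\D)$ defines an algebra with a nondegenerate trace form, that is, a semisimple algebra.

Semisimple algebras are rigid \cite{Ger}: their $GL_r$-orbits are open in the variety of associative products. So the closure of $s(\D)$ is a compact subset of the orbit of $N$. Using finitely many local sections of the orbit map, choose isomorphisms $\phi(\zeta):(\C^r,s(\zeta))\to N$ for almost every $\zeta\in\T$, with $\phi^{\pm1}$ bounded and measurable. This identifies $\cB$ with the subalgebra $\phi H^\infty(\C^r)$ of $L^\infty(\T,N)$.

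Give $N$ a $C^*$-structure and the inner product $\mathbf t(xy^*)$. Put $\cB^2=\phi H^2(\C^r)\subseteq L^2(\T,N)$. By \eqref{disc}, the annihilator of $z\cB^2$ for the bilinear form $\int\mathbf t(xy)$ is $\cB^2$. Therefore
\[
N':=\cB^2\ominus z\cB^2=\cB^2\cap(\cB^2)^* .
\]
This wandering subspace has dimension $r$. An orthonormal basis of it is pointwise orthonormal almost everywhere, and is a basis of $\cB=\cB^2\cap L^\infty$ over $H^\infty$. So $N'=\cB\cap\cB^*$ is a finite-dimensional $C^*$-algebra, and $\cB\cong H^\infty\otimes N'$.
\end{proof}

\begin{lemma}\label{Jordan}
The space $H$ is a finite topological direct sum of spaces that satisfy the hypotheses of Proposition \ref{Main} and for which $\cA=H^\infty I+\cR$.
\end{lemma}

\begin{proof}
The ideal $\cR$ is nilpotent. So the diagonal matrix units of $\cB$ lift to orthogonal idempotents of $\cA$ with sum $I$. Let $e$ be one of them. A holomorphic frame for the range of $e(z)$ turns $eH$ into an analytic Hilbert space. Its multiplier algebra is $e\cA e=H^\infty e+e\cR e$. Only quasi-invariance needs proof.

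The automorphisms $\alpha_g$ compose according to the group law, up to inner automorphisms. Hence $G$ acts on the finite set of summands of $\cB$. This action is trivial, since $G$ is generated by divisible subgroups.

So, modulo $\cR$, the idempotents $e$ and $\alpha_g(e)$ lie in the same summand $M_d(H^\infty)$, and both have commutative corner algebras. By \eqref{BLH} they have rank one and are equivalent. Equivalence lifts modulo a nilpotent ideal, so there are $x,y\in\cA$ with $xy=e$ and $yx=\alpha_g(e)$. Then $xW_g$ restricts to an implementer of $g$ on $eH$.
\end{proof}

\subsection{Construction of the rotation group and of the weight}

The conclusion of Proposition \ref{Main} passes to direct sums. So we assume from now on that $\cA=H^\infty I+\cR$. We write $W_\theta$ and $J_\theta$ for $W_{\rho_\theta}$ and $J_{\rho_\theta}$.

\begin{lemma}\label{Circle}
After a change of frame and an equivalent renorming, the $W_\theta$ can be chosen to form a strongly continuous unitary representation of the circle.
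\end{lemma}

\begin{proof}
We have $W_\theta W_\tau\in\chi_{\theta,\tau}(I+\cR)W_{\theta+\tau}$, where the scalar functions $\chi_{\theta,\tau}^{\pm1}$ are uniformly bounded. Put $\ell_\theta=\frac1n\log(\det J_\theta/\det J_\theta(0))$. Taking determinants in \eqref{defect} gives
\[
\ell_\theta+\ell_\tau\circ\rho_\theta-\ell_{\theta+\tau}=\log(\chi_{\theta,\tau}/\chi_{\theta,\tau}(0)).
\]
With $\phi=\int\ell_\tau d\tau$, the functions $\ell_\theta+\phi\circ\rho_\theta-\phi$ therefore have uniformly bounded real parts. Since $H^\infty\subseteq\cA$, the functions $e^{-\ell_\theta}J_\theta$ define implementers on $e^{-\phi}H$, uniformly bounded together with their inverses. So we may assume that $\det J_\theta$ is constant in $z$. Then so is $\chi_{\theta,\tau}$.

The matrices $J_\theta(0)$ normalize $\cA_0$. They induce a Borel projective representation of the circle on $Q=\C^n/\cR_0\C^n\ne0$, with multiplier $\chi$. A Borel homomorphism into $PGL(Q)$ is continuous, hence a one-parameter group. So the $J_\theta(0)$ have a common eigenvector in $Q$. Dividing $W_\theta$ by the corresponding eigenvalue, we get $\chi=1$.

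We remove the remaining defect by the averaging used for approximate representations in \cite{Kaz}. Suppose that $W_\theta W_\tau\in(I+\cR^{(j)})W_{\theta+\tau}$ for all $\theta$ and $\tau$. Put
\[
V(\theta,\tau)=W_{\theta+\tau}W_\tau^{-1},\qquad W'_\theta=\int V(\theta,\tau)\,d\tau .
\]
Both operators lie in $(I+\cR^{(j)})W_\theta$. By nilpotency, the $W'_\theta$ are again implementers, uniformly bounded together with their inverses. From $V(\theta,\sigma+\tau)V(\sigma,\tau)=V(\theta+\sigma,\tau)$ we get
\[
W'_{\theta+\sigma}-W'_\theta W'_\sigma=\int\big(V(\theta,\sigma+\tau)-W'_\theta\big)\big(V(\sigma,\tau)-W'_\sigma\big)\,d\tau\in\cR^{(2j)}W'_{\theta+\sigma}.
\]
After finitely many steps we have a bounded Borel representation of the circle on a separable Hilbert space. Such a representation is strongly continuous, and it is unitary for the averaged norm.
\end{proof}

{\bf Proof of Proposition \ref{Main}.}
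\emph{Step 1: the grading.} Let $H_k=\{f;\ W_\theta f=e^{ik\theta}f\text{ for all }\theta\}$. Then $H=\bigoplus_{k\in\mathbb Z}H_k$ and $zH_k\subseteq H_{k+1}$. Choose a basis $e_1,\dots,e_n$ of $H\ominus zH$ with $e_j\in H_{d_j}$. Multiplying $W_\theta$ by a character, we may assume $\min d_j=0$. Put $d=\max d_j$.

We have $H_k=\operatorname{span}\{e_j;\ d_j=k\}\oplus zH_{k-1}$ and $\bigcap_m z^mH=0$. Hence $H_k$ is spanned by the functions $z^{k-d_j}e_j$ with $d_j\le k$. Polynomial combinations of the $e_j$ are thus dense in $H$, so the vectors $e_j(w)$ form a basis of $\C^n$ for every $w$. Take them as the new frame.

Put $D(z)=\operatorname{diag}(z^{d_1},\dots,z^{d_n})$. For $k\ge d$ define $\beta_k$ by $\|\beta_kx\|=\|z^kD^{-1}x\|_H$, and put $\beta_k=\beta_d$ for $k<d$. Then, with equivalent norms,
\begin{equation}\label{DH}
z^dH^2_\beta\subseteq DH=\{f\in H^2_\beta;\ D^{-1}f\text{ is analytic}\}.
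\end{equation}
Since $M_z$ is power bounded, $\beta_l^2\le C\beta_k^2$ for $l\ge k$. By Lemma \ref{Mono}, applied to $\beta_k^{-2}$, we may assume that $\beta$ is decreasing.

\emph{Step 2: slow oscillation.} In the present frame $W_\theta=D(e^{i\theta})C_{\rho_\theta}$. So $u=\log\det K$ is radial. It is subharmonic, because $\det K(w)$ is the squared norm of the exterior product of the vectors $\ev_w^*x_j$, where $x_j$ is the standard basis of $\C^n$. By \eqref{ker}, Lemma \ref{Double} applies to $u$.

Put $K_\beta(r)=\sum r^{2k}\beta_k^{-2}$. By \eqref{DH}, $\det K(r)\asymp\det K_\beta(r)$ for $r\ge1/2$. Hence $\det K_\beta(\sqrt r)\le C\det K_\beta(r)$. Since $K_\beta(\sqrt r)\ge K_\beta(r)$, this forces
\[
K_\beta(\sqrt r)\le CK_\beta(r),\qquad 1/2\le r<1 .
\]

Fix $x\in\C^n$. The sequence $a_k=\|\beta_k^{-1}x\|^2$ is increasing. The function $\Sigma(m)=\sum a_ke^{-k/m}$ satisfies $\Sigma(2m)\le C\Sigma(m)$ and $\Sigma(m)\ge e^{-2}ma_m$ for integers $m\ge1$. Choose an integer $L\geq1$ with $Ce^{-L/2}\le1/2$. The terms with $k\ge Lm$ contribute at most $e^{-L/2}\Sigma(2m)\le\Sigma(m)/2$ to $\Sigma(m)$. So $\Sigma(m)\le2Lm\,a_{Lm}$, and
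\[
a_{4Lm}\le C'\,\Sigma(4Lm)/m\le C''a_{Lm}.
\]
The constants do not depend on $x$ or $m$. Together with monotonicity, this shows that $\beta$ is slowly oscillating.

\emph{Step 3: removal of $D$.} Let
\[
\cC=\{X\in M_n(\C);\ \sup_k\|\beta_kX\beta_k^{-1}\|<\infty\}.
\]
This is a unital algebra, so its group of invertible elements $\cC^\times$ is a connected complex Lie group. Every entire $\cC$-valued function is a multiplier of $H^2_\beta$. Conversely, let $X$ be the $j$-th Taylor coefficient of a multiplier. Then $\|\beta_{k+j}X\beta_k^{-1}\|$ is bounded in $k$, so $X\in\cC$ by slow oscillation.

Take $g=\varphi_{1/2}$ and put $\widetilde J=DJ_g(D\circ g)^{-1}$. The operator $\widetilde JC_g$ maps $DH$ onto itself. By \eqref{DH} and Lemma \ref{Suff}, $g^d\widetilde J$ is a multiplier of $H^2_\beta$, where $g^d$ is the pointwise power. Hence $\widetilde J(z)\in\cC^\times$ for $0<|z|<1/4$.

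By Grauert's theorem \cite{Gra}, a holomorphic principal bundle over $\C$ with connected structure group is trivial. Thus $\widetilde J=\Theta\,\Xi$ on $0<|z|<1/4$, where $\Theta$ and $\Xi$ are analytic $\cC^\times$-valued functions on $\C\setminus\{0\}$ and on $\{|z|<1/4\}$ respectively.

Put $F=D^{-1}\Theta$. Near $0$ we have $F=J_g(D\circ g)^{-1}\Xi^{-1}$, so $F$ is analytic and invertible on all of $\D$. Therefore $\Theta$ and $z^d\Theta^{-1}$ are entire, and so they are multipliers of $H^2_\beta$.

By \eqref{DH}, $\Theta H^2_\beta\subseteq DH$. Conversely, if $f\in DH$, then $\Theta^{-1}f=F^{-1}D^{-1}f$ is analytic and $z^d\Theta^{-1}f\in H^2_\beta$. The backward shift is bounded, so $\Theta^{-1}f\in H^2_\beta$. Hence $DH=\Theta H^2_\beta$, that is, $H=FH^2_\beta$. \qed

\medskip
{\bf Proof of Theorem \ref{High}.}
As before, $(3)\Rightarrow(2)\Rightarrow(1)$ by Lemma \ref{Suff}. Suppose that $(1)$ holds, and let $H$ be the model space of $T$. Polynomial boundedness, applied to Fej\'er means, shows that $H^\infty\subseteq\cM(H)$. So Proposition \ref{Main} gives $(3)$.

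For every decreasing, slowly oscillating weight, $M_z^*$ is a contraction in $\mathbf B_n(\D)$. This proves the last two assertions. \qed

\medskip
{\bf Proof of Theorem \ref{Bundle}.}
Let $H$ be the model space of $T$. Let $dA$ be normalized area measure, and let $\widetilde H$ consist of the $f\in\Hol(\D,\C^n)$ with
\[
\int_\D\langle K(w)^{-1}f(w),f(w)\rangle\,dA(w)<\infty .
\]
The integrand is at most $\|f\|_H^2$, so $H\subseteq\widetilde H$. By \eqref{ker}, the same $W_g$ are implementers on $\widetilde H$. The other hypotheses of Proposition \ref{Main} clearly hold for $\widetilde H$. So after a change of frame, the kernel of $\widetilde H$ satisfies $\widetilde K(w)\asymp K_\beta(|w|)$.

Both kernels satisfy \eqref{ker} with the same $J_g$. Applied to $\widetilde K$, this shows that the functions $\log|\det J_{\rho_\theta}|$ are uniformly bounded. Applied to $K$, it then shows that $\log\det K$ is within a bounded distance of its circular mean. By Lemma \ref{Double},
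\[
\det K(z)\asymp\det K(w)\qquad\text{for }|z-w|<(1-|w|)/2 .
\]

For $f\in H$, the function $f(z)(1-|w|^2)/(1-\overline wz)^2$ has norm at most $\|f\|_H$ in $\widetilde H$. Hence
\begin{equation}\label{low}
\widetilde K(w)\ge(1-|w|^2)^{-2}K(w).
\end{equation}
Now let $f_1,\dots,f_n$ be unit vectors in $\widetilde H$, and put $\delta=\det(f_1,\dots,f_n)$. Hadamard's inequality and the arithmetic-geometric mean inequality give
\[
\int_\D|\delta|^{2/n}(\det K)^{-1/n}dA\le1 .
\]
Since $|\delta|^{2/n}$ is subharmonic, $|\delta(w)|^2\le C(1-|w|^2)^{-2n}\det K(w)$. The supremum of the left side over all choices of the $f_j$ is $\det\widetilde K(w)$.

So the two sides of \eqref{low} have comparable determinants, and are therefore comparable. Finally, the columns of $\ev_{\overline w}^*$ form a holomorphic frame of $E_T$ with Gram matrix $K(\overline w)$. \qed

\subsection{Examples and necessity of the boundedness hypothesis}

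The weights in Theorem \ref{High} cannot always be taken diagonal. The following example is of the logarithmic type found by Ji and Yao \cite{JY}.

\begin{example}
Let
\[
A_k=\begin{pmatrix}1&\log(k+1)\\0&1\end{pmatrix},\qquad\beta_k^2=(k+1)^{-2}A_k^*A_k .
\]
Since $\|A_{k+1}A_k^{-1}\|\le(k+2)/(k+1)$, the weight is decreasing. It is also slowly oscillating. The algebra $\cC$ consists of the upper triangular Toeplitz matrices and has no nontrivial idempotent. Multipliers take their values in $\cC$, so $M_z^*$ is a strongly irreducible contraction in $\mathbf B_2(\D)$ with the Douglas property.
\end{example}

\begin{example}\label{Jet}
On $H^2\oplus H^2$ let
\[
T=\begin{pmatrix}M_z^*&I\\0&M_z^*\end{pmatrix}\in\mathbf B_2(\D).
\]
This operator is weakly homogeneous by \cite[Theorem 3.16]{Gh}, and it fails the Douglas property by \cite[Theorem 1.1]{YJ}. Its powers grow linearly. So the equivalences in Theorem \ref{High} fail in rank two if polynomial boundedness is dropped.
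\end{example}

We leave the following case open.

\begin{question}
Let $n\ge2$, and let $T\in\mathbf B_n(\D)$ have the Douglas property but not be polynomially bounded. Is $T^*$ similar to $M_z$ on $H^2_\beta$ for a slowly oscillating weight $\beta$?
\end{question}

\section{Similarity classification}

Once the models are known, the classification follows from the classical criteria of Shields \cite{Shi} and Lambert \cite{Lam} for weighted shifts. We include the short argument.

\medskip
{\bf Proof of Theorem \ref{Class}.}
Let $\beta$ and $\gamma$ be slowly oscillating weights of rank $n$. An isomorphism $H^2_\beta\to H^2_\gamma$ that intertwines the shifts is multiplication by an analytic $F:\D\to GL_n(\C)$. Apply it to $z^kx$ and look at the coefficient of $z^k$. This gives $\|\gamma_kF(0)x\|\le C\|\beta_kx\|$. The same argument for $F^{-1}$ gives the reverse inequality. Conversely, any $X$ as in $(2)$ is itself such an isomorphism. This proves $(2)$.

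Now let $n=1$. A similarity changes the sequence $b_k(T)$ by factors that are bounded above and below. For $T=M_z^*$ on $H^2_\beta$ we have $b_k(T)=\beta_0/\beta_k$. The first assertion of $(1)$ therefore follows from Theorem \ref{One} and the previous paragraph.

The slowly oscillating scalar weights are exactly the sequences comparable to $\exp(-\psi(\log(k+1)))$ with $\psi$ Lipschitz. Two Lipschitz functions give comparable weights precisely when their difference is bounded. This proves the second assertion.

By \cite{Mi}, the homogeneous operators in $\mathbf B_1(\D)$ are the adjoints of $M_z$ on the spaces with kernels $(1-z\overline w)^{-\lambda}$, $\lambda>0$. For these, $b_k\asymp(k+1)^{(\lambda-1)/2}$. This proves the last assertion. \qed

\begin{thebibliography}{99}

\bibitem{AM} A. Aleman and A. Mas, \emph{Weighted conformal invariance of Banach spaces of analytic functions}, J. Funct. Anal. 280 (2021), 108946.

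\bibitem{BM} B. Bagchi and G. Misra, \emph{Homogeneous operators and projective representations of the M\"obius group: a survey}, Proc. Indian Acad. Sci. Math. Sci. 111 (2001), 415--437.

\bibitem{CM} D. N. Clark and G. Misra, \emph{On homogeneous contractions and unitary representations of $SU(1,1)$}, J. Operator Theory 30 (1993), 109--122.

\bibitem{C90} C. C. Cowen, \emph{An application of Hadamard multiplication to operators on weighted Hardy spaces}, Linear Algebra Appl. 133 (1990), 21--32.

\bibitem{CD} M. J. Cowen and R. G. Douglas, \emph{Complex geometry and operator theory}, Acta Math. 141 (1978), 187--261.

\bibitem{D07} R. G. Douglas, \emph{Operator theory and complex geometry}, Extracta Math. 24 (2009), 135--165.

\bibitem{GP} E. A. Gallardo-Guti\'errez and J. R. Partington, \emph{Multiplication by a finite Blaschke product on weighted Bergman spaces: commutant and reducing subspaces}, J. Math. Anal. Appl. 515 (2022).

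\bibitem{Ger} M. Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. 79 (1964), 59--103.

\bibitem{Gh} S. Ghara, \emph{The orbit of a bounded operator under the M\"obius group modulo similarity equivalence}, arXiv:1811.05428.

\bibitem{GhP} S. Ghara and A. Patra, \emph{Inner multipliers, similarity and invariant subspaces for a class of harmonically weighted Dirichlet spaces}, arXiv:2609.16988.

\bibitem{Gra} H. Grauert, \emph{Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen}, Math. Ann. 135 (1958), 263--273.

\bibitem{Gro} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981), 53--73.

\bibitem{HT} M. Hartz and M. Tornes, \emph{Weighted composition operators on Hilbert function spaces on the ball}, arXiv:2502.18301.

\bibitem{HJ} B. Hou and C. Jiang, \emph{Analytic automorphism group and similar representation of analytic functions}, arXiv:2209.03852.

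\bibitem{JY} S. Ji and Z. Yao, \emph{The Douglas property for Cowen--Douglas operators}, arXiv:2612.05886.

\bibitem{JL} C. Jiang and Y. Li, \emph{The commutant and similarity invariant of analytic Toeplitz operators on Bergman space}, Sci. China Ser. A 50 (2007), 651--664.

\bibitem{JZ} C. Jiang and D. Zheng, \emph{Similarity of analytic Toeplitz operators on the Bergman spaces}, J. Funct. Anal. 258 (2010), 2961--2982.

\bibitem{Kaz} D. Kazhdan, \emph{On $\varepsilon$-representations}, Israel J. Math. 43 (1982), 315--323.

\bibitem{KM} A. Kor\'anyi and G. Misra, \emph{A classification of homogeneous operators in the Cowen--Douglas class}, Adv. Math. 226 (2011), 5338--5360.

\bibitem{Lam} A. Lambert, \emph{Unitary equivalence and reducibility of invertibly weighted shifts}, Bull. Austral. Math. Soc. 5 (1971), 157--173.

\bibitem{LLQR} P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr\'iguez-Piazza, \emph{Characterization of weighted Hardy spaces on which all composition operators are bounded}, arXiv:2312.03482.

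\bibitem{Mi} G. Misra, \emph{Curvature and the backward shift operators}, Proc. Amer. Math. Soc. 91 (1984), 105--107.

\bibitem{Nir} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa 13 (1959), 115--162.

\bibitem{Shi} A. L. Shields, \emph{Weighted shift operators and analytic function theory}, Topics in Operator Theory, Math. Surveys 13, Amer. Math. Soc., 1974, 49--128.

\bibitem{YJ} J. Yang and K. Ji, \emph{On the similarity of powers of operators with flag structure}, arXiv:2312.16459.

\end{thebibliography}

\end{document}
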